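# Testing Shape Restrictions in Econometric Models: The Minimax Rate for General Systems of Linear Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monotonicity, concavity, supermodularity, and moment inequalities all confine a mean vector to a cone defined by linear inequalities. How far outside the cone must the mean be before a test can detect the violation? The answer has been known only for special cones. This paper gives it for general systems of inequalities in the Gaussian model. Let $\delta$ be the mean of the least favorable chi-bar-squared distribution. The minimax separation distance is $\sqrt\delta$, up to a factor that is subpolynomial in the number of inequalities and in a condition number. The inequalities may be arbitrarily correlated and may far outnumber the parameters, and many nuisance parameters are allowed. Up to the same factor, the classical likelihood ratio test is therefore minimax for every such system, and one step of inequality selection makes it locally minimax at all boundary points at once. The proof shows that every such cone has an approximate corner of dimension nearly $\delta$, even if none of its large faces resembles an orthant.

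## 1. Introduction

Economic theory usually predicts signs and not magnitudes. Demand falls with price, production functions are concave, and incentive instruments are complements. Chetverikov (2019) developed a broad class of tests for the first kind of prediction, extended it to multiple and endogenous covariates, and pointed to concavity and supermodularity as further targets. He proved rate optimality for one exogenous covariate. This leaves open how much power is attainable for a general shape restriction in a general design, and which test attains it.

I study this question in the model
$$Y=\theta+Z,\qquad Z\sim N(0,I_d),$$
to which any Gaussian model with a known nonsingular covariance matrix reduces. Given unit vectors $a_1,\dots,a_p$ and a subspace $V$ of nuisance directions, the null hypothesis is
$$\mathcal H_0:\ \theta\in\mathcal K=K+V,\qquad K=\{\theta:\langle a_i,\theta\rangle\ge0\text{ for all }i\le p\}.$$
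Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The *minimax separation distance* $\rho^*$ is the infimum of those $\rho$ for which some test of level $\alpha$ has power at least $1-\beta$ whenever $\operatorname{dist}(\theta,\mathcal K)\ge\rho$. Define
$$\delta=\mathrm E\big[\operatorname{dist}(Z,\mathcal K)^2\big],\qquad \kappa=\min\{|\theta|:\langle a_i,\theta\rangle\ge1\text{ for all }i\le p\}.$$
The number $\delta$ is the statistical dimension of the polar cone (Amelunxen et al., 2014), and it is easy to simulate. The number $\kappa$ measures how close the inequalities come to forcing an equality.

The main result is that, if $\dim V$ is not too large,
$$\sqrt\delta/\Lambda\ \le\ \rho^*\ \le\ \sqrt\delta+C,\qquad \Lambda=(\log p)^{C}\exp\Big(C\sqrt{\log\kappa\,\log\log p}\Big).$$
When $p$ and $\kappa$ are polynomial in the sample size $n$, as they are for the usual shape restrictions, $\Lambda=n^{o(1)}$. The upper bound is elementary and is attained by the likelihood ratio test. The contribution is the lower bound.

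Three consequences follow. First, equalities and inequalities have different costs: $e$ equalities add $\sqrt e$ to the squared separation distance, whereas inequalities add essentially all of $\delta$. Second, no method of selecting inequalities improves the worst-case rate of the likelihood ratio test by more than the factor $\Lambda$. Third, selection does help locally, and a one-step procedure obtains all of the available gain up to that factor.

The difficulty is that existing lower bounds of this order start from a part of the null set that is a product of many one-dimensional constraints. A general cone need not display such a product. Its normals can be nearly parallel, and making some inequalities bind can force many others to bind. In fact, the result is false for general convex cones: the circular cone has $\delta=d/2$ but $\rho^*=O(d^{1/4})$. The proof has to extract corners from nothing more than a bound on the number of inequalities.

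To do so, I inscribe in $K$ an ellipsoid of maximal penalized volume and sample some of its contact directions. In the resulting coordinates, every inequality depends on only $O(\log p)$ variables, apart from a small remainder. I then inscribe a box of maximal volume. Its Lagrange multipliers identify many inequalities that can be pushed to the boundary independently of each other, and moment matching hides small violations of these inequalities.

Likelihood ratio tests of inequalities go back to Perlman (1969), Robertson and Wegman (1978), and Wolak (1987), among others. Dümbgen (1995) studies a different minimax criterion within a restricted class of tests, and Baraud, Huet, and Laurent (2005) give upper bounds for convex hypotheses. Dümbgen and Spokoiny (2001) and Chernozhukov, Chetverikov, and Kato (2019) prove optimality under supremum-type criteria. Wei, Wainwright, and Guntuboyina (2019) obtain sharp results when the cone describes the *alternative*. Breunig and Chen (2024) attain the signal detection rate in nonparametric instrumental variable models, under complexity restrictions on the null.

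Two papers are closest to this one. Juditsky and Nemirovski (2002) show that testing positivity, monotonicity, or convexity of a univariate signal is nearly as hard as estimating the signal. Blanchard, Carpentier, and Gutzeit (2018) prove $\rho^*\ge c\sqrt d/(\log d)^{3/2}$ for the orthant, treat several other sets, and pose the problem of describing $\rho^*$ for a general convex set. The result above solves their problem for polyhedral cones, up to the factor $\Lambda$.

Several ingredients are borrowed. The one-dimensional priors are those of Juditsky and Nemirovski, and the moment matching method comes from Lepski, Nemirovski, and Spokoiny (1999) and Cai and Low (2011). The ellipsoid is a variant of that of John (1948), and sampling its contact points follows Rudelson (1999). The grouping of coordinates into blocks was suggested by an argument of James (1964).

Section 2 gives examples, Section 3 defines the tests, and Section 4 states the main results. Section 5 applies them to econometric models, and Section 6 concludes. The proofs are in the Appendix.

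*Notation.* I write $|\cdot|$ for the Euclidean norm or the cardinality of a set, and $\|\cdot\|$ for the operator norm. The matrix $\Pi$ is the orthogonal projection on $V^\perp$, and $\ell=\max\{2,\lceil\log p\rceil\}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend at most on $\alpha$ and $\beta$.

## 2. Motivating Examples

**1. Comparative statics with several covariates.** Theory may predict that an outcome increases in each of several factors. With $\theta_i=f(X_i)$, this gives one inequality for every ordered pair of design points. The geometry of the cone depends on the whole partial order, and there may be of order $n^2$ inequalities.

**2. Concavity and complementarity with controls.** Concavity of a production function in $r$ inputs gives up to $n^{r+2}$ inequalities, and supermodularity gives inequalities on mixed differences. Linear controls, or series terms for an additive control function, span the nuisance space $V$.

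**3. Instrumental variables and moment inequalities.** A shape restriction on a series approximation is a system of inequalities on its coefficients. When the coefficients are estimated with instruments, their covariance matrix is badly conditioned and the studentized inequalities can be highly correlated. The same is true of moment inequalities that share common shocks.

## 3. The Test

### 3.1. The General Test Statistic

For weights $w\in[0,\infty)^p$ with $\sum_iw_ia_i\perp V$, let
$$b(w)=-\sum_iw_i\langle a_i,Y\rangle .$$
This test function has a nonpositive mean under $\mathcal H_0$ and variance $|\sum_iw_ia_i|^2$. Let $T$ be the maximum of $b(w)$ over all such weights with variance at most one. By conic duality,
$$T=\operatorname{dist}(Y,\mathcal K).$$

### 3.2. Comparison with Other Known Tests

The square of $T$ is the likelihood ratio statistic. For the monotone cone, $T$ is also the positive part of the statistic of Chetverikov (2019), when the variances are known and all nonnegative weighting functions are used.

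### 3.3. Simulating the Critical Value

The test rejects when $T$ exceeds one of the following two critical values.

**Plug-in approach.** Let $c^{PI}$ be the $(1-\alpha)$ quantile of $\operatorname{dist}(Z,\mathcal K)$.

**One-step approach.** This procedure adapts those of Andrews and Soares (2010) and Chetverikov (2019). Take $V=\{0\}$. For $S\subset\{1,\dots,p\}$, let $K_S$ be the cone defined by the inequalities in $S$ alone. Let $\bar c$ be the $(1-\alpha/2)$ quantile of
$$\max\Big\{\operatorname{dist}(Z,K),\ \max_i|\langle a_i,Z\rangle|\Big\},$$
and put $\hat S=\{i:\langle a_i,Y\rangle\le3\bar c\}$. Then $c^{OS}$ is the conditional $(1-\alpha/2)$ quantile of $\operatorname{dist}(Z^\star,K_{\hat S})$, where $Z^\star$ is an independent copy of $Z$.

## 4. Theory under High-Level Conditions

Let
$$\Lambda=\ell^{C_0}\exp\Big(C_0\sqrt{\log\kappa\,\log\ell}\Big),\qquad C_1=\sqrt{2\log(2/\alpha)}+\sqrt{2\log(1/\beta)},$$
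where $C_0$ is a sufficiently large constant depending only on $\alpha$ and $\beta$.

**A1.** *$\kappa<\infty$ and $\mathcal K\ne\mathbb R^d$.*

The first part says that the inequalities can all hold strictly. The second places $\mathcal K$ in a half-space, so that $\delta\ge1/2$.

**A2.** *$\dim V\le\delta/\Lambda^2$.*

This holds automatically when there are no nuisance parameters.

**Theorem 4.1 (Size and power of the test).** *Under A1, the test with critical value $c^{PI}$ has level $\alpha$. Its power is at least $1-\beta$ whenever $\operatorname{dist}(\theta,\mathcal K)\ge\sqrt\delta+C_1$.*

**Theorem 4.2 (Lower bound on the separation distance).** *Under A1 and A2,*
$$\rho^*\ge\sqrt\delta/\Lambda .$$

**Comment 4.1.** (i) The constants do not depend on $d$ or on the cone. The proof allows $\kappa$ to be replaced in $\Lambda$ by $\max\{1,\kappa/\sqrt\delta\}$. If this ratio is at most a power of $\ell$, then so is the gap between the two theorems.

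(ii) Some restriction on $\kappa$ is needed, since the cone $\{0\}$ is defined by $2d$ inequalities and has $\delta=d$ but $\rho^*\asymp d^{1/4}$. Some restriction on $p$ is needed too. The circular cone $\{(\theta_1,\theta'):|\theta'|\le\theta_1\}$ has $\kappa=\sqrt2$ and $\delta=d/2$. Yet $(|Y'|^2-d+1)_+^{1/2}$ estimates $|\theta'|$ with error $O_p(d^{1/4})$ uniformly in $\theta$, so that $\rho^*=O(d^{1/4})$.

(iii) The rate persists when the errors are independent, centered, and sub-Gaussian with a known bound on their sub-Gaussian norms, but are otherwise unknown and heteroscedastic. Talagrand's comparison inequality (Vershynin, 2018, Section 8.6) bounds the expected supremum of any linear process in such errors by a constant times its Gaussian counterpart. Hence $\mathrm E[T]\le C\sqrt\delta$ under $\mathcal H_0$, with $C$ depending on the bound, and one can reject when $T>C\sqrt\delta/\alpha$. The power argument is unchanged. The lower bound applies to any class of errors that contains the standard normal law.

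(iv) The statistic $T$ estimates $\operatorname{dist}(\theta,\mathcal K)$ with error $O_p(\sqrt\delta)$ uniformly in $\theta$. By Theorem 4.2, no estimator improves on this order by more than the factor $\Lambda$.

(v) Comment A.1 extends the lower bound to infinitely many inequalities, with $p$ replaced by a covering number. This covers, for example, negative semidefiniteness of Slutsky matrices. ∎

After a rotation, every polyhedral cone other than a subspace has the form $K\times\{0\}\subset\mathbb R^{d+e}$, where $K$ satisfies A1.

**Theorem 4.3 (Equalities and inequalities).** *Let $V=\{0\}$, let A1 hold, and compute $\delta$ and $\Lambda$ from $K$. For the null hypothesis $K\times\{0\}\subset\mathbb R^{d+e}$,*
$$c\big(e^{1/4}+\sqrt\delta/\Lambda\big)\le\rho^*\le C\big(e^{1/4}+\sqrt\delta\big).$$

The last result of this section concerns local alternatives $t\theta_0+h$, where $t\to\infty$ plays the role of $\sqrt n$. For a boundary point $\theta_0$ of $K$, let $K_0$ be the cone of the inequalities that bind at $\theta_0$, and let $\delta_0=\mathrm E[\operatorname{dist}(Z,K_0)^2]$.

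**Theorem 4.4 (Optimality of selection).** *Let $V=\{0\}$ and let A1 hold. The test with critical value $c^{OS}$ has level $\alpha$. For every boundary point $\theta_0$ and every $h$ with $\operatorname{dist}(h,K_0)\ge\sqrt{\delta_0}+C_1$,*
$$\liminf_{t\to\infty}\mathrm P_{t\theta_0+h}(T>c^{OS})\ge1-\beta .$$
*Conversely, suppose that tests $\psi_t$ of level $\alpha$ satisfy $\liminf_t\mathrm E_{t\theta_0+h}[\psi_t]\ge1-\beta$ for every $h$ with $\operatorname{dist}(h,K_0)\ge\rho$. Then $\rho\ge\sqrt{\delta_0}/\Lambda$.*

**Comment 4.2.** The tests $\psi_t$ may depend on $\theta_0$. The one-step test thus does nearly as well as any test that is told which inequalities bind. ∎

## 5. Models with Multiple and Endogenous Covariates

### 5.1. Regression with Multiple Covariates

Consider the model
$$Y_i=f(X_i)+W_i^\top\gamma+\varepsilon_i,\qquad i=1,\dots,n,$$
with distinct fixed design points $X_i$ and independent standard normal errors. Here $d=n$, the controls span $V$, and $\rho^*/\sqrt n$ is the separation rate in the empirical $L_2$ norm.

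**Theorem 5.1 (Shape restrictions in regression).** *Suppose that $\mathcal K\ne\mathbb R^n$ and that the restriction on $f$ is one of the following:*

*(a) monotonicity with respect to an arbitrary partial order;*

*(b) concavity, where the $X_i\in[0,1]^r$ are at distance at least $n^{-A}$ from each other and $r$, $A$ are fixed;*

*(c) supermodularity, where the $X_i$ form a rectangular grid in the plane.*

*Then A1 holds and $\Lambda\le\exp\big(O(\sqrt{\log n\log\log n})\big)$. Hence $\rho^*=\sqrt\delta\,n^{o(1)}$ under A2.*

*In case (a) without controls, $\nu/2\le\delta\le C\nu\log n$, where $\nu$ is the largest number of disjoint pairs of comparable design points.*

### 5.2. Series Estimators, Instruments, and Moment Inequalities

Let $\hat\gamma\sim N(\gamma,\Omega/n)$, and let the null hypothesis be that $\gamma$ lies in a cone $K'$ defined by $p$ inequalities, with condition number $\kappa'$. This is the Gaussian limit model for series regression, for series two-stage least squares, and for moment inequalities. Distances are measured in the norm $|\Omega^{-1/2}\cdot|$, and $\delta$ is computed from $\Omega^{-1/2}K'$.

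**Theorem 5.2 (General covariance matrices).** *Suppose that $p$, $\kappa'$, and $\|\Omega\|\|\Omega^{-1}\|$ are bounded by a power of $n$. Then the minimax separation rate is $\sqrt{\delta/n}\,n^{o(1)}$, and the likelihood ratio test attains it.*

**Comment 5.1.** Polynomial conditioning is what arises in mildly ill-posed instrumental variable models. For moment inequalities, $K'$ is the orthant and $\kappa'=\sqrt p$. No other structure is imposed on $\Omega$. ∎

## 6. Conclusion

For a system of linear inequalities, the single number $\delta$ determines the minimax separation distance up to the factor $\Lambda$, and the likelihood ratio test attains this distance.

I do not know the smallest possible order of $\Lambda$, and in particular whether a power of $\log(p\kappa)$ always suffices. The powers of $\ell$ in the proof are large and have not been optimized. Also, the lower bound ranges over all alternatives in the given linear model. Smoothness can be imposed through the choice of a series space, but the theorem does not describe alternatives confined to a Hölder ball.

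## Appendix A. Proofs for Section 4

### A.1. Auxiliary Lemmas

Assume A1, and let $\theta_\circ$ attain the minimum that defines $\kappa$. For $\lambda\in(0,1]$, consider the following problem over vectors $\theta$ and symmetric positive definite matrices $R$:
$$\text{minimize }\ \frac\lambda2|\Pi\theta|^2+\frac12\operatorname{tr}R^2-\log\det R\quad\text{subject to }\ |Ra_i|\le\langle a_i,\theta\rangle\ \text{ for all }i. \tag{A.1}$$
The constraints say that $K$ contains the ellipsoid $\{\theta+Rg:|g|\le1\}$.

**Lemma A.1.** *Problem (A.1) has a solution $(\theta,R)$. Put*
$$\tilde a_i=a_i/\langle a_i,\theta\rangle,\qquad u_i=R\tilde a_i,\qquad m=m(\lambda)=\lambda|\Pi\theta|^2 .$$
*Then $\|R\|\le1$ and $|u_i|\le1$. There are numbers $c_i\ge0$, which vanish unless $|u_i|=1$, such that*
$$\sum_ic_i=m,\qquad\sum_ic_iu_iu_i^\top=I-R^2,\qquad\sum_ic_i\tilde a_i=\lambda\Pi\theta. \tag{A.2}$$
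*Moreover, $0<m(\lambda)\le\min\{p,\lambda\kappa^2\}$ and $\delta\le C\ell\,m(1)$.*

*Proof.* The set $\{(\Pi\theta,w):w_i\le\langle a_i,\theta\rangle\text{ for all }i\}$ is a linear image of a polyhedron, and so is closed. The feasible sublevel sets are therefore compact in the variables $(\Pi\theta,R)$, and a solution exists.

The problem is convex and $(2\theta_\circ,I)$ is strictly feasible. Write the Lagrange multipliers as $c_i/\langle a_i,\theta\rangle$, and put $X=\sum_ic_i\tilde a_i\tilde a_i^\top$. Complementary slackness gives $|u_i|=1$ when $c_i>0$. The first order conditions are
$$\lambda\Pi\theta=\sum_ic_i\tilde a_i,\qquad RX+XR=2(R^{-1}-R).$$
The second equation has the unique solution $X=R^{-2}-I$. The inner product of the first equation with $\theta$ gives $\sum_ic_i=m$. This proves (A.2), and hence $\|R\|\le1$.

Taking traces gives $m=\operatorname{tr}(I-R^2)$. This is at most $p$, because $I-R^2$ has rank at most $p$. If $m=0$, then $V$ contains an interior point of $K$, which contradicts $\mathcal K\neq\mathbb R^d$.

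Every feasible pair $(\theta',R')$ satisfies
$$\sum_ic_i|R'\tilde a_i|\le\sum_ic_i\langle\tilde a_i,\theta'\rangle=\lambda\langle\Pi\theta,\theta'\rangle\le\sqrt{\lambda m}\,|\Pi\theta'|. \tag{A.3}$$
For the pair $(\theta_\circ,I)$ the left side is at least $m$. Thus $m\le\lambda\kappa^2$.

Finally, take $\lambda=1$ and $t=\max_i|\langle u_i,Z\rangle|$. Then $RZ+t\theta\in K$, so that
$$\operatorname{dist}(Z,\mathcal K)\le|(I-R)Z|+t\sqrt m .$$
Since $\operatorname{tr}[(I-R)^2]\le m$ and $\mathrm E[t^2]\le C\ell$, the last claim follows. ∎

A short axis of the ellipsoid is a direction in which many violations might be repaired at little Euclidean cost. The next lemma chooses $\lambda$ so that there are few short axes. Put $G=5\ell^{54}$.

**Lemma A.2.** *There are $\lambda\in(0,1]$ and $0<\tau\le1/G$ such that at most $4m/G$ eigenvalues of $R$ are less than or equal to $\tau$, and*
$$\tau^2m\ge\delta\,\ell^{-C}\exp\Big(-C\sqrt{\log\kappa\,\log\ell}\Big).$$

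*Proof.* Put $\omega=\log(\kappa^2/m(1))\ge0$, and define
$$H^2=G\exp\big(1+\sqrt{\omega\log G}\big),\qquad m_t=m(H^{-2t}),\quad t=0,1,\dots$$
If $m_{j+1}>m_j/G$ for all $j<t$, then $m_0G^{-t}\le m_t\le H^{-2t}\kappa^2$. This implies $(H^2/G)^t\le e^\omega$, and so $t\le\sqrt{\omega/\log G}$.

Hence there is a first $t$ with $m_{t+1}\le m_t/G$, and it obeys this bound. Take $\lambda=H^{-2t}$ and $\tau=1/(GH)$. Then
$$\tau^2m\ge m_0G^{-3}\exp\big(-1-2\sqrt{\omega\log G}\big).$$
By Lemma A.1, $m_0\ge\delta/(C\ell)$, and so $\omega\le\log(\kappa^2/\delta)+C\log\ell$. Since $\delta\ge1/2$, the asserted bound on $\tau^2m$ follows.

It remains to count the eigenvalues. Let $(\theta',R')$ be the solution at $\lambda/H^2$. Then $|\Pi\theta'|\le H\sqrt{m/\lambda}$, and (A.3) gives $\sum_ic_i|R'\tilde a_i|\le Hm$.

Let $E$ be the span of the eigenvectors of $R$ with eigenvalues at most $\tau$. Let $E'$ be the span of the eigenvectors of $R'$ with eigenvalues at most $1/2$. Since $\operatorname{tr}(I-R'^2)=m_{t+1}$, we have $\dim E'\le4m/(3G)$.

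Let $P$ be the projection on $F=E\cap(RE')^\perp$. The matrix $PR$ vanishes on $E'$ and has norm at most $\tau$. Hence
$$|Pu_i|\le\tau\operatorname{dist}(\tilde a_i,E')\le2\tau|R'\tilde a_i| .$$
Using (A.2) and $|Pu_i|\le1$,
$$\tfrac34\dim F\le\operatorname{tr}[P(I-R^2)]=\sum_ic_i|Pu_i|^2\le2\tau Hm=2m/G .$$
Therefore $\dim E\le\dim F+\dim E'\le4m/G$. ∎

Fix these $\lambda$ and $\tau$, and let $U=E+R^{-1}V$. Since $g-R^{-1}\Pi Rg\in R^{-1}V$,
$$\operatorname{dist}(g,U)\le|\Pi Rg|/\tau\qquad\text{for all }g. \tag{A.4}$$
In the next three lemmas, $\ell$ exceeds a large absolute constant and
$$m\ge\ell^{54},\qquad\dim U\le m\ell^{-54}. \tag{A.5}$$
The symbol $o(1)$ denotes a quantity that tends to zero as $\ell\to\infty$, uniformly in everything else. Define
$$\epsilon=\ell^{-6},\qquad\eta=\ell^{-9},\qquad k=\lfloor m\ell^{-18}\rfloor,\qquad k'=\lfloor k\ell^{-19}\rfloor,$$
$$\rho_1=\tau\sqrt m\,\ell^{-10},\qquad\rho=\tau\sqrt m\,\ell^{-26}.$$
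Note that $k'\le k\le m\le p\le e^\ell$ and $k'\ge m\ell^{-37}/2$.

**Lemma A.3.** *There are unit vectors $v_1,\dots,v_k$, each equal to some $u_i$, such that the following hold with $M_{ij}=\langle u_i,v_j\rangle$.*

*(a) $\sum_j\min\{M_{ij}^2,\eta^2\}\le2\ell\eta^2$ for every $i$.*

*(b) $\|\sum_jv_jv_j^\top\|\le2\ell$.*

*(c) If $|\Pi Rg|\le\rho_1$ and $1+\langle u_i,g\rangle\ge0$ for every $i$, then $k^{-1}\sum_j\min\{1+\langle v_j,g\rangle,4\}\le2$.*

*Proof.* Draw the $v_j$ independently, choosing $u_i$ with probability $c_i/m$. By (A.2), $\|\mathrm E[v_1v_1^\top]\|\le1/m$.

For fixed $i$, the variables $\min\{M_{ij}^2/\eta^2,1\}$ are independent and lie in $[0,1]$. Their sum $S$ has mean at most $k/(m\eta^2)\le1$, so that $\mathrm E[e^S]\le e^{e-1}<6$. Thus (a) fails with probability at most $6pe^{-2\ell}=o(1)$.

All the $v_j$ lie in a fixed subspace of dimension at most $p$. By Lemma C.3, (b) fails with probability $o(1)$.

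For (c), let $\chi(x)=\min\{(1+x)_+,4\}$. Apply Lemma C.2 with $B=4$ and $\Delta=\rho_1/\tau$. Its bound is $O(1/\ell)$ by (A.5). By (A.4) and Markov's inequality, with probability $1-o(1)$,
$$\frac1k\sum_j\chi(\langle v_j,g\rangle)\le\frac1m\sum_ic_i\chi(\langle u_i,g\rangle)+\frac12\qquad\text{whenever }|\Pi Rg|\le\rho_1 .$$
For $g$ as in (c), we have $\chi(\langle u_i,g\rangle)\le1+\langle u_i,g\rangle$. By (A.2), the right side is then at most
$$\frac32+\frac\lambda m\langle\Pi\theta,Rg\rangle\le\frac32+\frac{\rho_1}{\sqrt m}\le2 .$$
So the three properties hold together with positive probability. ∎

Fix such vectors, and let $J_i=\{j:|M_{ij}|>\eta\}$. Part (a) gives
$$|J_i|\le2\ell,\qquad\sum_{j\notin J_i}M_{ij}^2\le2\ell\eta^2. \tag{A.6}$$
For $s\in(0,4]^k$, define
$$\mu_i=\sum_{j\in J_i}|M_{ij}|s_j\le8\ell,\qquad J_i^*=\{j\in J_i:|M_{ij}|s_j\ge\eta\}.$$

**Lemma A.4.** *There are $s\in(0,4]^k$, $g\in\mathbb R^d$, and a probability vector $(q_i)_{i\le p}$ such that*

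*(a) $\mu_i\le1+\langle u_i,g\rangle$ for every $i$, with equality when $q_i>0$;*

*(b) $\sum_iq_i\mu_i\ge1/2$;*

*(c) $\sum_iq_i\langle u_i,h\rangle\le16\ell\,|\Pi Rh|/\rho_1$ for every $h\in\mathbb R^d$;*

*(d) $\sum_{i:\,j\in J_i^*}q_i\le16\ell/(\eta k)$ for every $j$.*

*Proof.* Maximize $\sum_j\log s_j$ over $s\in(0,4]^k$ and $g$, subject to $|\Pi Rg|^2\le\rho_1^2$ and the inequalities in (a). This is a convex problem, and $g=0$ with small $s$ is strictly feasible. The maximum is attained by the closedness argument of Lemma A.1, now applied to $(s,\Pi Rg)$.

There are therefore multipliers $w_i\ge0$ and $\xi\ge0$, satisfying complementary slackness, such that
$$\sum_iw_iu_i=\xi R\Pi Rg,\qquad\sum_{i:\,j\in J_i}w_i|M_{ij}|s_j\le1, \tag{A.7}$$
with equality in the second relation when $s_j<4$.

If $v_j=u_i$, then $M_{ij}=1$, and the $i$th constraint gives $s_j\le1+\langle v_j,g\rangle$. Lemma A.3(c) now shows that $\sum_js_j\le2k$. So at least $k/2$ of the $s_j$ are below $4$. Summing (A.7) over $j$ gives
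$$k/2\le\sum_iw_i\mu_i\le k .$$
Put $Q=\sum_iw_i$. By complementary slackness and (A.7),
$$\sum_iw_i\mu_i=Q+\xi|\Pi Rg|^2=Q+\xi\rho_1^2 .$$
Together with $\mu_i\le8\ell$, these relations imply $k/(16\ell)\le Q\le k$ and $\xi\le k/\rho_1^2$.

Take $q_i=w_i/Q$. Parts (a) and (b) are immediate, and parts (c) and (d) follow from the two relations in (A.7). ∎

I now construct two priors. Let $\pi_0$ and $\pi_1$ be the laws in Lemma C.1 with $N=\ell^3$, so that $\pi_1(\{1+\epsilon\})\ge1/6$.

Draw indices $I_1,\dots,I_{k'}$ independently from $q$. Call $l$ *isolated* if $J^*_{I_l}$ is disjoint from $J^*_{I_{l'}}$ for all $l'\ne l$. Independently of the indices, draw $t_1,\dots,t_{k'}$ i.i.d. from $\pi_0$ for prior 0 and from $\pi_1$ for prior 1. Set
$$y_j=-t_l\operatorname{sign}(M_{I_lj})\,s_j\qquad\text{if }j\in J^*_{I_l}\text{ for an isolated }l,$$
and $y_j=0$ otherwise. The random parameter is
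$$\Theta=(1+\ell^{-7})\theta+R\Big(g+\sum_jy_jv_j\Big).$$

**Lemma A.5.** *(a) Under prior 0, $\Theta\in K$ with probability $1-o(1)$.*

*(b) Under prior 1, $\operatorname{dist}(\Theta,\mathcal K)>\rho$ with probability $1-o(1)$.*

*(c) The total variation distance between the two laws of $\Theta+Z$ is $o(1)$.*

*Proof.* For every $i$,
$$\langle\tilde a_i,\Theta\rangle=\ell^{-7}+1+\langle u_i,g\rangle+\sum_{j\in J_i}M_{ij}y_j+\zeta_i,\qquad\zeta_i=\sum_{j\notin J_i}M_{ij}y_j. \tag{A.8}$$
Given the indices, $\zeta_i$ is a linear combination of the centered variables $t_l\in[-2,2]$. The blocks $J^*_{I_l}$ of isolated $l$ are disjoint and have at most $2\ell$ elements. By the Cauchy–Schwarz inequality and (A.6), the squared coefficients sum to at most
$$16\cdot2\ell\cdot2\ell\eta^2=64\ell^{-16}.$$
By Hoeffding's inequality, the event $\mathcal E=\{\max_i|\zeta_i|\le\ell^{-7}\}$ has probability at least $1-2pe^{-\ell^2/512}=1-o(1)$ under either prior.

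*Part (a).* Under prior 0, $|y_j|\le s_j$. On $\mathcal E$, (A.8) is then at least $1+\langle u_i,g\rangle-\mu_i\ge0$.

*Part (b).* Let $\mathcal T=\{l:t_l=1+\epsilon\}$. On $\mathcal E$, Lemma A.4(a) and $|y_j|\le2s_j$ give
$$\langle\tilde a_i,\Theta\rangle\le2\ell^{-7}+3\mu_i\le25\ell\qquad\text{whenever }q_i>0. \tag{A.9}$$
If $l\in\mathcal T$ is isolated and $i=I_l$, then
$$\sum_{j\in J_i}M_{ij}y_j\le-(1+\epsilon)\mu_i+4\sum_{j\in J_i\setminus J_i^*}|M_{ij}|s_j\le-(1+\epsilon)\mu_i+8\ell\eta .$$
For such $i$, on $\mathcal E$,
$$\langle\tilde a_i,\Theta\rangle\le-\epsilon\mu_i+3\ell^{-7}. \tag{A.10}$$

Let $\chi$ be the truncation to $[-25\ell,25\ell]$. Let $\Phi$ be the fraction of $l\in\mathcal T$ that are not isolated, and put
$$D=\sup_{|\Pi Rh|\le\rho}\Big\{\frac1{|\mathcal T|}\sum_{l\in\mathcal T}\chi(\langle u_{I_l},h\rangle)-\sum_iq_i\chi(\langle u_i,h\rangle)\Big\}\ge0 .$$

Suppose that $\mathcal E$ occurs and $\operatorname{dist}(\Theta,\mathcal K)\le\rho$. Then $\Theta+Rh\in K$ for some $h$ with $|\Pi Rh|\le\rho$. This means that $\langle u_i,h\rangle\ge-\langle\tilde a_i,\Theta\rangle$ for all $i$. By (A.9) and Lemma A.4(c),
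$$\sum_iq_i\chi(\langle u_i,h\rangle)\le\sum_iq_i\langle u_i,h\rangle\le16\ell^{-15}.$$
By (A.10), for every $l\in\mathcal T$,
$$\chi(\langle u_{I_l},h\rangle)\ge\epsilon\mu_{I_l}-3\ell^{-7}-26\ell\cdot1\{l\text{ is not isolated}\}.$$
Combining the last two displays,
$$\frac{\epsilon}{|\mathcal T|}\sum_{l\in\mathcal T}\mu_{I_l}\le4\ell^{-7}+26\ell\,\Phi+D. \tag{A.11}$$

It remains to show that (A.11) has probability $o(1)$. With probability $1-o(1)$, we have $|\mathcal T|\ge k'/12\ge m\ell^{-37}/24$. Condition on such a set $\mathcal T$. The indices are still i.i.d. with law $q$, and three bounds follow.

- By Lemma A.4(b), the bound $\mu_i\le8\ell$, and Chebyshev's inequality, the left side of (A.11) is at least $\ell^{-6}/4$ with probability $1-o(1)$.
- By Lemma A.4(d), $\mathrm E[\Phi]\le k'\cdot2\ell\cdot16\ell/(\eta k)\le32\ell^{-8}$.
- By (A.4), (A.5), and Lemma C.2 with $B=25\ell$ and $\Delta=\rho/\tau$,
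$$\mathrm E[D]\le C\,\frac{\sqrt m\,\ell^{-26}+\ell\sqrt{m\ell^{-53}}}{\sqrt{m\ell^{-37}}}\le C\ell^{-7}.$$

The right side of (A.11) is thus nonnegative with mean $O(\ell^{-7})$. By Markov's inequality it reaches $\ell^{-6}/4$ with probability $O(1/\ell)$. This proves (b).

*Part (c).* The indices have the same law under both priors. Given them, $\Theta=x_0+Wt$, where $x_0$ is fixed and $W=R\,[v_1,\dots,v_k]\,S$. The columns of $S$ have disjoint supports and norms at most $4\sqrt{2\ell}$. By Lemma A.3(b), $\|W\|\le8\ell$. Lemma C.1 bounds the total variation distance by $k'2^{-\ell^3/2}=o(1)$. ∎

### A.2. Proofs of Theorems

*Proof of Theorem 4.1.* Since $\mathcal K$ is a convex cone,
$$T\le\operatorname{dist}(\theta,\mathcal K)+\operatorname{dist}(Z,\mathcal K).$$
This gives the level. Gaussian concentration gives $c^{PI}\le\sqrt\delta+\sqrt{2\log(1/\alpha)}$.

For $\theta\notin\mathcal K$, let $v$ be the unit vector pointing to $\theta$ from its projection on $\mathcal K$. Then $T\ge\operatorname{dist}(\theta,\mathcal K)+\langle v,Z\rangle$. The normal tail bound gives the power. ∎

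*Proof of Theorem 4.2.* Apply the Neyman–Pearson lemma to an alternative and its projection on $\mathcal K$. With $z$ denoting normal quantiles, this gives
$$\rho^*\ge z_{1-\alpha}+z_{1-\beta}>0. \tag{A.12}$$
Also $\delta\le p$, because $K$ contains a subspace of codimension at most $p$. For any fixed $\ell_0$, (A.12) therefore covers all $\ell\le\ell_0$ once $C_0$ is large. So assume that $\ell$ is large.

By Lemma A.2, $C_0$ can be chosen so that
$$\rho=\tau\sqrt m\,\ell^{-26}\ge\sqrt\delta/\Lambda .$$
It suffices to prove that $\rho^*\ge\rho$. If $m<\ell^{54}$, then $\rho\le\ell^{-53}$, and this follows from (A.12).

Otherwise, A2 gives $\dim V\le\rho^2\le m/G$. Hence $\dim U\le5m/G=m\ell^{-54}$, and (A.5) holds.

Suppose that a test of level $\alpha$ has power at least $1-\beta$ at all distances of at least $\rho$. By Lemma A.5(a) and (b), it rejects with probability at most $\alpha+o(1)$ under prior 0 and at least $1-\beta-o(1)$ under prior 1. Since $\alpha<1-\beta$, this contradicts Lemma A.5(c) for large $\ell$. ∎

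**Comment A.1.** Let $V=\{0\}$, and let $K$ be defined by an arbitrary compact set of unit normals, with $\kappa<\infty$. Take an $\varepsilon$-net $a_1,\dots,a_p$ of this set, where $\varepsilon=1/(4\kappa^2\sqrt d)$. Then Theorem 4.2 holds for $K$ with this $p$ and a larger $C_0$.

To see this, let $K'\supset K$ be the cone of the net, and let $\delta'$ be its value of $\delta$. Every $x\in K'$ satisfies $x+\varepsilon|x|\theta_\circ\in K$. Hence $\sqrt\delta\le\sqrt{\delta'}+1/4$.

The priors for $K'$ satisfy $|\Theta|\le4\kappa$. Indeed, $|\theta|=\sqrt{m/\lambda}\le\kappa$, and both $\rho_1$ and $16\ell\sqrt{k'}$ are at most $\sqrt m\le\kappa$. Shift both priors by $4\varepsilon\kappa\theta_\circ$, a vector of length at most one. With probability $1-o(1)$, the first prior then lies in $K$ and the second lies at distance more than $\rho-1$ from $K$. When $\rho\le2$ or $\ell\le\ell_0$, (A.12) suffices. ∎

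*Proof of Theorem 4.3.* For testing $\theta''=0$ in $\mathbb R^e$, the minimax separation distance is of order $e^{1/4}$ and is attained by the chi-squared test (Baraud, 2002). The squared distance from $(\theta',\theta'')$ to the null is $\operatorname{dist}(\theta',K)^2+|\theta''|^2$.

For the upper bound, run the chi-squared test and the test of Theorem 4.1, each at level $\alpha/2$. For the lower bound, restrict first to $\theta'=0$, and then to $\theta''=0$ and apply Theorem 4.2. ∎

*Proof of Theorem 4.4.* Let $\theta\in K$ and $S=\{i:\langle a_i,\theta\rangle\le2\bar c\}$. With probability at least $1-\alpha/2$, both $\operatorname{dist}(Z,K)$ and $\max_i|\langle a_i,Z\rangle|$ are at most $\bar c$.

On this event $S\subset\hat S$, so that $c^{OS}$ is at least the $(1-\alpha/2)$ quantile of $\operatorname{dist}(Z,K_S)$. Also, the projection of $Y$ on $K_S$ is within $\bar c$ of $Y$, and so it satisfies the inequalities outside $S$. Hence $T=\operatorname{dist}(Y,K_S)\le\operatorname{dist}(Z,K_S)$. The level is therefore at most $\alpha$.

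At $t\theta_0+h$, with probability tending to one, $\hat S$ contains only inequalities that bind at $\theta_0$. In that case $c^{OS}\le\sqrt{\delta_0}+\sqrt{2\log(2/\alpha)}$. Since $T\ge\operatorname{dist}(h+Z,K_0)$, the power bound follows as in Theorem 4.1.

For the converse, pass to a subsequence along which $\psi_t(\cdot+t\theta_0)$ converges weak-$*$ in $L^\infty$ to a test $\psi$. The power functions then converge pointwise. If $h\in K_0$, then $t\theta_0+h\in K$ for large $t$, so $\psi$ has level $\alpha$ for $K_0$. Its power is at least $1-\beta$ at all distances of at least $\rho$. The cone $K_0$ has at most $p$ inequalities and condition number at most $\kappa$, and Theorem 4.2 applies. ∎

## Appendix B. Proofs for Section 5

*Proof of Theorem 5.1.* For the first claim, it is enough to bound $p$ and $\kappa$ by powers of $n$.

In case (a), $p\le n^2$. Extend the partial order to a linear order, and let $\theta_i$ be $\sqrt2$ times the rank of $X_i$. This shows that $\kappa\le\sqrt2\,n^{3/2}$.

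In case (b), Carathéodory's theorem shows that it suffices to impose $\theta_i\ge\sum_jw_j\theta_j$ whenever $X_i=\sum_jw_jX_j$ is a convex combination of other, affinely independent design points. Thus $p\le n^{r+2}$, and each coefficient vector has norm at most $\sqrt2$. At $\theta_i=-|X_i|^2$ the slack is $\sum_jw_j|X_j-X_i|^2\ge n^{-2A}$. Hence $\kappa\le r\sqrt{2n}\,n^{2A}$.

In case (c), it suffices to constrain the adjacent mixed differences. So $p\le n$, and $\theta_{ij}=2ij$ shows that $\kappa\le2n^{3/2}$.

For the last claim, take a largest collection of disjoint comparable pairs. A pair with $X_i\prec X_j$ contributes at least $(Z_i-Z_j)_+^2/2$ to $\operatorname{dist}(Z,K)^2$. Thus $\delta\ge\nu/2$.

The unpaired points are mutually incomparable. Let $\theta_j$ be the largest $Z_i$ over unpaired points $X_i\preceq X_j$, or $\min_iZ_i$ if there is no such point. This vector is monotone and agrees with $Z$ at the unpaired points. Hence $\delta\le8\nu\,\mathrm E[\max_iZ_i^2]\le C\nu\log n$. ∎

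*Proof of Theorem 5.2.* The number $1/\kappa$ is the largest ratio of the radius of a ball inside the cone to the norm of its center. The cone $\Omega^{-1/2}K'$ therefore has $\kappa\le\kappa'(\|\Omega\|\|\Omega^{-1}\|)^{1/2}$. Apply Theorems 4.1 and 4.2 to $Y=\sqrt n\,\Omega^{-1/2}\hat\gamma$. ∎

## Appendix C. Useful Lemmas

The priors in the first lemma are a symmetrized version of those of Juditsky and Nemirovski (2002).

**Lemma C.1.** *For every integer $N\ge1$, there are symmetric laws $\pi_0$ on $[-1,1]$ and $\pi_1$ on $[-2,2]$, with $\pi_1(\{1+N^{-2}\})\ge1/6$, that have the following property. If $W$ has $k'$ columns, $\|W\|\le A$, and $8eA^2\le N$, then the laws of $Wt+Z$ under $t\sim\pi_0^{\otimes k'}$ and $t\sim\pi_1^{\otimes k'}$ are within $k'2^{-N/2}$ in total variation.*

*Proof.* Put $x=1+N^{-2}$. By the extremal property of Chebyshev polynomials, every polynomial $P$ of degree at most $N$ satisfies
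$$|P(x)|\le\cosh(N\operatorname{arcosh}x)\sup_{[-1,1]}|P|\le\cosh(\sqrt2)\sup_{[-1,1]}|P| .$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ on $[-1,1]$, of total variation at most $3$, such that $\int P\,d\sigma=P(x)$ for all such $P$.

Thus $\sigma_+$ has the same moments of orders $0,\dots,N$ as the sum of $\sigma_-$ and a unit mass at $x$. Normalize and symmetrize these two measures to obtain $\pi_0$ and $\pi_1$.

For scalar $t$, expand the densities of $At+N(0,1)$ in Hermite polynomials. By the Cauchy–Schwarz inequality, their squared total variation distance is at most
$$\sum_{i>N}\frac{(4A^2)^i}{i!}\le\sum_{i>N}\Big(\frac{4eA^2}{i}\Big)^i\le2^{-N}.$$
For $k'$ independent coordinates, the distance is at most $k'2^{-N/2}$. Finally, $Wt+Z$ has the same law as
$$\frac WA(At+Z')+\Big(I-\frac{WW^\top}{A^2}\Big)^{1/2}Z''$$
for independent standard normal vectors $Z'$ and $Z''$. This transformation cannot increase the distance. ∎

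**Lemma C.2.** *Let $x_1,\dots,x_n$ be i.i.d. in the unit ball of $\mathbb R^d$, and let $U$ be a subspace. Let $B\ge1$ and $0\le\Delta\le n$. Let $\chi:\mathbb R\to[-B,B]$ be 1-Lipschitz and constant on each of $(-\infty,-B]$ and $[B,\infty)$. Then*
$$\mathrm E\sup_{\operatorname{dist}(g,U)\le\Delta}\Big\{\frac1n\sum_l\chi(\langle x_l,g\rangle)-\mathrm E\chi(\langle x_1,g\rangle)\Big\}\le C\,\frac{\Delta+B\sqrt{(\dim U+1)\log(2n)}}{\sqrt n}.$$
*The supremum is nonnegative, as $g=0$ shows.*

*Proof.* Symmetrize with independent signs $\sigma_l$, condition on the $x_l$, and write $g=z+h$ with $z\in U$ and $|h|\le\Delta$.

Classify the points $z\in U$ by which of the inequalities $\langle x_l,z\rangle>iB/n$ they satisfy, for $l\le n$ and integers $|i|\le n(n+1)$. There are at most $5n^3$ inequalities. By Sauer's lemma, there are at most $(5n^3+1)^{\dim U+1}$ classes. Replacing $z$ by a representative of its class changes each $\chi(\langle x_l,z+h\rangle)$ by at most $B/n$.

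For a representative $z$, let
$$S_z=\sup_{|h|\le\Delta}\sum_l\sigma_l\chi(\langle x_l,z+h\rangle).$$
The contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) gives $\mathrm E[S_z]\le2\Delta\,\mathrm E|\sum_l\sigma_lx_l|\le2\Delta\sqrt n$. By the bounded differences inequality, $S_z-\mathrm E[S_z]$ is sub-Gaussian with variance proxy $nB^2$. The maximal inequality over the representatives completes the proof. ∎

**Lemma C.3.** *Let $X_j$ be independent positive semidefinite $D\times D$ matrices with $\|X_j\|\le1$ and $\|\sum_j\mathrm E[X_j]\|\le1$. Then $\mathrm P(\|\sum_jX_j\|\ge x)\le D(e/x)^x$ for all $x\ge1$.*

*Proof.* This is a consequence of Theorem 1.1 of Tropp (2012). ∎

## References

Amelunxen, D., Lotz, M., McCoy, M., and Tropp, J. (2014). Living on the Edge: Phase Transitions in Convex Programs with Random Data. *Information and Inference*, **3**, 224–294.

Andrews, D. W. K., and Soares, G. (2010). Inference for Parameters Defined by Moment Inequalities Using Generalized Moment Selection. *Econometrica*, **78**, 119–157.

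Baraud, Y. (2002). Non-asymptotic Minimax Rates of Testing in Signal Detection. *Bernoulli*, **8**, 577–606.

Baraud, Y., Huet, S., and Laurent, B. (2005). Testing Convex Hypotheses on the Mean of a Gaussian Vector. Application to Testing Qualitative Hypotheses on a Regression Function. *The Annals of Statistics*, **33**, 214–257.

Blanchard, G., Carpentier, A., and Gutzeit, M. (2018). Minimax Euclidean Separation Rates for Testing Convex Hypotheses in $\mathbb R^d$. *Electronic Journal of Statistics*, **12**. arXiv:1702.03760.

Breunig, C., and Chen, X. (2024). Adaptive, Rate-Optimal Hypothesis Testing in Nonparametric IV Models. *Econometrica*, **92**. arXiv:2006.09587.

Cai, T., and Low, M. (2011). Testing Composite Hypotheses, Hermite Polynomials and Optimal Estimation of a Nonsmooth Functional. *The Annals of Statistics*, **39**, 1012–1041.

Chernozhukov, V., Chetverikov, D., and Kato, K. (2019). Inference on Causal and Structural Parameters Using Many Moment Inequalities. *Review of Economic Studies*, **86**, 1867–1900.

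Chetverikov, D. (2019). Testing Regression Monotonicity in Econometric Models. *Econometric Theory*, **35**, 729–776. arXiv:1212.6757.

Dümbgen, L. (1995). Minimax Tests for Convex Cones. *Annals of the Institute of Statistical Mathematics*, **47**, 155–165.

Dümbgen, L., and Spokoiny, V. (2001). Multiscale Testing of Qualitative Hypotheses. *The Annals of Statistics*, **29**, 124–152.

James, R. C. (1964). Uniformly Non-square Banach Spaces. *Annals of Mathematics*, **80**, 542–550.

John, F. (1948). Extremum Problems with Inequalities as Subsidiary Conditions. In *Studies and Essays Presented to R. Courant*, 187–204.

Juditsky, A., and Nemirovski, A. (2002). On Nonparametric Tests of Positivity/Monotonicity/Convexity. *The Annals of Statistics*, **30**, 498–527.

Ledoux, M., and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On Estimation of the $L_r$ Norm of a Regression Function. *Probability Theory and Related Fields*, **113**, 221–253.

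Perlman, M. (1969). One-Sided Testing Problems in Multivariate Analysis. *The Annals of Mathematical Statistics*, **40**, 549–567.

Robertson, T., and Wegman, E. (1978). Likelihood Ratio Tests for Order Restrictions in Exponential Families. *The Annals of Statistics*, **6**, 485–505.

Rudelson, M. (1999). Random Vectors in the Isotropic Position. *Journal of Functional Analysis*, **164**, 60–72.

Tropp, J. (2012). User-Friendly Tail Bounds for Sums of Random Matrices. *Foundations of Computational Mathematics*, **12**, 389–434.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wei, Y., Wainwright, M., and Guntuboyina, A. (2019). The Geometry of Hypothesis Testing over Convex Cones: Generalized Likelihood Ratio Tests and Minimax Radii. *The Annals of Statistics*, **47**, 994–1024.

Wolak, F. (1987). An Exact Test for Multiple Inequality and Equality Constraints in the Linear Regression Model. *Journal of the American Statistical Association*, **82**, 782–793.
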